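\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\mathop{\rm div}\nolimits}

\title[Currents and erased cycles]{Currents and erased cycles for Markov chains: necessary and sufficient conditions for large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an irreducible, non-explosive Markov chain in continuous time with countably many states, we determine exactly when the empirical measure and the empirical current satisfy a joint large deviation principle (LDP). We treat both the bounded weak* and the strong $L^1$ topology on currents. Let $\lambda_*$ be the intensity below which every antisymmetric tilt of the generator has a Lyapunov function. The joint LDP holds if and only if the Donsker--Varadhan condition is satisfied and, respectively, $\lambda_*>0$ or $\lambda_*=+\infty$. The rate function is explicit, and the mean number of jumps per unit time may be infinite. We also characterize the LDP for the current alone, without any recurrence assumption. The main tool is an inequality which bounds the exponential moments of the number of jumps outside loop-erased cycles of length two by those of the work of a deterministic field. The criteria are made explicit for three classes of chains.
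\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible, non-explosive Markov chain with jump rates $r(\cdot,\cdot)$ on a countable set $V$. Its \emph{empirical measure} $\mu_T$ is the normalized occupation measure of the interval $[0,T]$. Its \emph{empirical flow} $Q_T(y,z)$ is the number of jumps from $y$ to $z$ divided by $T$, and its \emph{empirical current} is $J_T(y,z)=Q_T(y,z)-Q_T(z,y)$. The work of an external field and the entropy production are linear in $J_T$. Which of these observables can be studied by contraction depends on the topology: the bounded weak* topology allows fields that vanish at infinity, and the strong $L^1$ topology allows all bounded fields.

Bertini, Faggionato and Gabrielli \cite[Theorem 6.1]{BFG2} proved a joint LDP for $(\mu_T,J_T)$ in the bounded weak* topology. They assume Condition $C(\sigma)$ with $\sigma>0$, a reinforcement of the Donsker--Varadhan condition $C(0)$. Under further geometric hypotheses they obtain the strong topology. Both statements are deduced from LDPs for the flow, so their hypotheses control every jump of the chain. The current, however, does not see jumps which undo one another, and it may satisfy an LDP when the stationary flow is not even summable.

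\medskip

In this paper we find the exact conditions. Let $\lambda_*$ be the supremum of those $\lambda$ for which each tilt of the generator by an antisymmetric field bounded by $\lambda$ has a Lyapunov function. The joint LDP holds in the bounded weak* topology if and only if $C(0)$ holds and $\lambda_*>0$. It holds in the strong topology if and only if $C(0)$ holds and $\lambda_*=+\infty$ (Theorem~\ref{t:joint}). When these conditions fail there is no LDP with any rate function, good or not. For the current alone we obtain necessary and sufficient conditions which also cover null recurrent and transient chains (Theorem~\ref{t:current}).

The difficulty is that the norm $\|J_T\|$, unlike the mass of the flow, is not an additive functional of the trajectory. It is the work per unit time of a field that is chosen after the trajectory is known, while a Lyapunov function controls only a field fixed in advance. We compare the two through loop erasure. By averaging a determinant over random orientations of the edges, we show that deterministic fields control all the jumps which are not erased in cycles of length two (Proposition~\ref{p:cycle}). As a consequence, the conditions on $\lambda_*$ are equivalent to moment conditions on the number of these jumps (Theorem~\ref{t:cycle}). Thus, for the validity of the LDP, the only relevant cancellations in the current are those due to cycles of length two.

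The Gallavotti--Cohen symmetry extends to this setting (Corollary~\ref{c:GC}). In Section~\ref{s:ex} we work out the criteria for chains on trees, for chains with short cycles, and for confined random walks with an internal state. These examples show that $C(\sigma)$ with $\sigma>0$ is not necessary for either topology and not sufficient for the strong one, and that $C(0)$ is not sufficient for either.

\medskip

Let us situate these results in the literature. For the pair $(\mu_T,Q_T)$, a weak LDP is due to de La Fortelle \cite{dF} and the full LDP under $C(\sigma)$ to \cite{BFG}. Jia, Jiang and Wu \cite{JJW} replaced the geometric hypotheses of \cite{BFG2} by a weaker Lyapunov condition on the jump chain, keeping $C(\sigma)$ with $\sigma>0$. To our knowledge this gives the best earlier criterion for the current in the strong topology. For the empirical measure, $C(0)$ comes from \cite{DV}, and Wu \cite{W} characterized the LDP in terms of hitting times. Our derivation of $C(0)$ is of the same kind and is included for completeness. General lower bounds for additive functionals are found in \cite{AN,NN}, and the spectral argument of Section~\ref{s:alone} is in the spirit of \cite{NN}. The relation between loop erasure and determinants belongs to Viennot's theory of heaps \cite{Vi}; see \cite{H} for general cycle weights. Averaging a determinant over random signs is an idea of Godsil and Gutman \cite{GG}. For large deviations of loop-erased cycles in finite chains, see \cite{JWJ}.

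\section{Basic setting}

Let $V$ be a countable set with at least two points, and let $r(y,z)\ge0$ be jump rates with $r(y,y)=0$. Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $r(y):=\sum_z r(y,z)<+\infty$ for all $y\in V$;
\item[(A2)] the chain does not explode;
\item[(A3)] the chain is irreducible.
\end{itemize}
We write $\bb P_y$ for the law of the chain $(X_t)_{t\ge0}$ started at $y$, and we fix a starting point $x$. The set $\mc P(V)$ of probability measures carries the topology of weak convergence.

Let $E=\{(y,z):r(y,z)>0\}$, let $E_{\rm s}$ be its symmetrization, and let $E_{\rm u}$ be the corresponding set of unordered edges. The graph need not be locally finite. We fix finite sets $V_n\uparrow V$ and $A_n\uparrow E_{\rm u}$, with $x\in V_1$. A \emph{path} is a finite string of states in which consecutive pairs, called steps, belong to $E$. We denote by $\gamma_T$ the path of the states visited up to time $T$. A \emph{cycle} is an oriented, closed, self-avoiding path with at least two steps, considered up to rotation.

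\subsection{Fields and currents}
A \emph{field} is an antisymmetric function on $E_{\rm s}$, extended by zero to $V\times V$. For fields $J,F$ and $A\subset E_{\rm u}$ we set
\[
\|J\|_A=\sum_{\{y,z\}\in A}|J(y,z)|,\qquad \|J\|=\|J\|_{E_{\rm u}},\qquad
\langle J,F\rangle=\sum_{\{y,z\}\in E_{\rm u}}J(y,z)F(y,z).
\]
Each edge is counted once, so the norm and the pairing are one half of those in \cite{BFG2}. A \emph{current} is a field with $\|J\|<+\infty$, and its divergence is $\div J(y)=\sum_zJ(y,z)$.

We use three Hausdorff topologies on the space $L^1_{\rm a}$ of currents. From the coarsest to the finest, they are the topology of \emph{pointwise} convergence, the \emph{bounded weak*} topology, and the \emph{strong} topology given by the norm. A set is closed in the bounded weak* topology when its intersection with each ball $\{\|J\|\le m\}$ is pointwise closed. In this topology the balls are compact, and $J\mapsto\langle J,F\rangle$ is continuous if $F$ vanishes at infinity.

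\subsection{Empirical measure and empirical current}
Let $N_T(y,z)$ be the number of jumps from $y$ to $z$ up to time $T$, minus the number of jumps from $z$ to $y$. We set
\[
\mu_T=\frac1T\int_0^T\delta_{X_t}\,dt,\qquad J_T=\frac{N_T}{T}.
\]
Note that $\div N_T=\delta_{X_0}-\delta_{X_T}$. Since $J_T$ takes countably many values, no measurability problem arises in any of the above topologies.

Let $G\colon E\to\bb R$ be such that $H_G(y):=\sum_zr(y,z)\big(e^{G(y,z)}-1\big)$ is finite for all $y$. The usual exponential supermartingale (see \cite[Lemma 3.1]{BFG}) gives
\begin{equation}\label{mart}
\bb E_y\exp\Big\{\sum_{t\le T:\,X_{t^-}\ne X_t}G(X_{t^-},X_t)-\int_0^TH_G(X_t)\,dt\Big\}\le1 .
\end{equation}
When $G$ is a field, the sum in the exponent equals $\langle N_T,G\rangle$.

We say that a family $\{Y_T\}$ \emph{satisfies an LDP} if there is a lower semicontinuous function $I$ with values in $[0,+\infty]$ such that
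\[
\varlimsup_{T\to\infty}\frac1T\log\bb P_x(Y_T\in \Gamma)\le-\inf_{\Gamma}I,\qquad
\varliminf_{T\to\infty}\frac1T\log\bb P_x(Y_T\in O)\ge-\inf_OI
\]
for all closed $\Gamma$ and all open $O$. The rate function $I$ is \emph{good} if its sublevel sets are compact. For an exponentially tight family, the lower bound and the upper bound on compact sets imply the LDP with a good rate function \cite[Lemma 1.2.18]{DZ}.

\section{Joint large deviations for the empirical measure and current}

Given a field $F$ and $u\colon V\to(0,+\infty)$, define
\[
L_Fu(y)=\sum_zr(y,z)e^{F(y,z)}u(z)-r(y)u(y)\in(-\infty,+\infty],\qquad L=L_0 .
\]

\noindent{\bf Condition $C(\sigma)$}, $\sigma\ge0$. \emph{There is $u\colon V\to[1,+\infty)$ such that $v:=-Lu/u$ is real valued, has finite sublevel sets, and satisfies $v\ge\sigma r-C$ for some $C>0$.}

\medskip

In \cite{BFG2} this condition is stated for a sequence $u_n$ which is bounded below by a positive constant and pointwise bounded above, with $-Lu_n/u_n\to v$. The two forms are equivalent. Indeed, any pointwise limit $u$ of a subsequence satisfies $-Lu/u\ge v$ by Fatou's lemma.

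We call a bounded field $F$ \emph{admissible} if there are $c>0$ and $u\colon V\to(0,+\infty)$ such that
\begin{equation}\label{adm}
L_Fu\le cu-1 .
\end{equation}
Both $c$ and $u$ may depend on $F$, and $u$ need not be bounded away from zero. The zero field is admissible. We set
\[
\lambda_*=\sup\big\{\lambda\ge0:\ \text{every field with }\|F\|_\infty\le\lambda\text{ is admissible}\big\}\in[0,+\infty].
\]

We now define the rate function. For $a,p\ge0$ let $\Phi(a,p)=a\log(a/p)-a+p$, with $\Phi(0,p)=p$ and $\Phi(a,0)=+\infty$ for $a>0$. For $j\in\bb R$ and $p,q\ge0$ let
\begin{equation}\label{psi}
\begin{split}
\psi(j;p,q)&=\sup_{s\in\bb R}\big\{sj-p(e^s-1)-q(e^{-s}-1)\big\}\\
&=\min\big\{\Phi(a,p)+\Phi(b,q):\ a,b\ge0,\ a-b=j\big\}.
\end{split}
\end{equation}
This is the rate function of the difference of two independent Poisson processes. The minimum is attained at $a=\frac12\big(j+\sqrt{j^2+4pq}\big)$, and $\psi(0;p,q)=(\sqrt p-\sqrt q)^2$. For a finite measure $\mu$ on $V$ and a current $J$ we set
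\begin{equation}\label{rate}
\mc I(\mu,J)=
\begin{cases}
\displaystyle\sum_{\{y,z\}\in E_{\rm u}}\psi\big(J(y,z);\mu(y)r(y,z),\mu(z)r(z,y)\big)&\text{if }\div J=0,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
The function $\mc I$ is convex and positively homogeneous of degree one.

\begin{theorem}\label{t:joint}
Assume (A1)--(A3) and consider $\{(\mu_T,J_T)\}$ in $\mc P(V)\times L^1_{\rm a}$.
\begin{itemize}
\item[(i)] With the bounded weak* topology on $L^1_{\rm a}$, this family satisfies an LDP if and only if Condition $C(0)$ holds and $\lambda_*>0$.
\item[(ii)] With the strong topology on $L^1_{\rm a}$, it satisfies an LDP if and only if Condition $C(0)$ holds and $\lambda_*=+\infty$.
\end{itemize}
In both cases the LDP holds with the good and convex rate function $\mc I$.
\end{theorem}

For the current alone, $C(0)$ is not needed. In its absence the strong topology requires a sharper form of \eqref{adm}.

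\medskip

\noindent{\bf Condition $D$.} \emph{For each bounded field $F$ there are $c>0$, a finite set $K\subset V$ and $u\colon V\to(0,+\infty)$ such that $L_Fu\le(1+c\one_K)u-1$.}

\medskip

Let $\mc M=\mc P(V)$ if the chain is recurrent, and let $\mc M$ be the set of measures of mass at most one if it is transient. Let $\widehat{\mc I}$ be the lower semicontinuous envelope of $J\mapsto\inf_{\mu\in\mc M}\mc I(\mu,J)$ for the pointwise topology on $L^1_{\rm a}$.

\begin{theorem}\label{t:current}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] $\{J_T\}$ satisfies an LDP in the bounded weak* topology if and only if $\lambda_*>0$.
\item[(ii)] $\{J_T\}$ satisfies an LDP in the strong topology if and only if Condition $D$ holds.
\end{itemize}
In both cases the LDP holds with the good and convex rate function $\widehat{\mc I}$.
\end{theorem}

The proofs are completed in Sections~\ref{s:nec} and~\ref{s:alone}.

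\medskip

{\bf Comment 1.} The conditions do not depend on the starting point $x$. We do not treat initial laws with infinite support.

\smallskip

{\bf Comment 2.} Condition $C(\sigma)$ with $\sigma>0$ implies $\lambda_*>0$, by Lemma~\ref{l:impl}. The series in \eqref{rate} is the one found in \cite{BFG2}, where the rate function is also declared infinite if $\langle\mu,r\rangle=+\infty$. In general this constraint must be dropped, since it may exclude the invariant measure (see Subsection~\ref{ss:int}).

\smallskip

{\bf Comment 3.} The choice $u\equiv2$ shows that $\lambda_*=+\infty$ if $r(\cdot)$ is bounded, and that Condition $D$ holds if $r(\cdot)$ vanishes at infinity. For infinite $V$ such chains never satisfy $C(0)$, because $v\le r$.

\section{Resolvents and Lyapunov functions}

For a bounded field $F$ and $k\colon V\to\bb R$ define
\[
R_{F,k}(y,z)=\int_0^\infty\bb E_y\Big[e^{\langle N_t,F\rangle-\int_0^tk(X_s)ds};\,X_t=z\Big]dt,\qquad
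Z_y(F,k)=\sum_zR_{F,k}(y,z).
\]
The quantity $Z_y(F,k)\in(0,+\infty]$ is convex in $(F,k)$ and nonincreasing in $k$. By \eqref{mart},
\begin{equation}\label{ZH}
Z_y(F,1+H_F)\le1 .
\end{equation}
Under $C(0)$ we can apply \eqref{mart} to $G(y,z)=\log[u(z)/u(y)]$, which gives
\begin{equation}\label{Zv}
\bb E_ye^{T\langle\mu_T,v\rangle}\le u(y),\qquad Z_y(0,1-v)\le u(y).
\end{equation}

If $r+k>0$ on $V$, set $h=1/(r+k)$ and $p_F(y,z)=h(y)r(y,z)e^{F(y,z)}$. For a path $\gamma$, let $p_F(\gamma)$ be the product of $p_F$ over its steps, and let $h(\gamma)$ be the value of $h$ at its last point. Integrating out the holding times we get, for each nonnegative function $g$ of the path,
\begin{equation}\label{paths}
\int_0^\infty\bb E_y\Big[g(\gamma_t)\,e^{\langle N_t,F\rangle-\int_0^tk(X_s)ds}\Big]dt=\sum_{\gamma\text{ from }y}g(\gamma)\,p_F(\gamma)\,h(\gamma).
\end{equation}

\begin{lemma}\label{l:res}
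There is $u\colon V\to(0,+\infty)$ with $L_Fu\le ku-1$ if and only if $Z_x(F,k)<+\infty$. In this case $u(y)=Z_y(F,k)$ is finite for all $y$ and solves $L_Fu=ku-1$.
\end{lemma}

\begin{proof}
Conditioning on the first jump,
\begin{equation}\label{first}
Z_y(F,k)=\int_0^\infty e^{-[r(y)+k(y)]t}dt\;\Big(1+\sum_zr(y,z)e^{F(y,z)}Z_z(F,k)\Big).
\end{equation}
By irreducibility, finiteness at $x$ implies finiteness everywhere, and \eqref{first} is then the stated equation. Conversely, $L_Fu\le ku-1$ implies $r+k>0$ and $u(y)\ge h(y)+\sum_zp_F(y,z)u(z)$. Iterating and using \eqref{paths}, we get $Z_y(F,k)\le u(y)$.
\end{proof}

Letting the chain wait at its starting point does not change its path. This relates resolvents, moments at fixed times and tail estimates.

\begin{lemma}\label{l:wait}
Let $g$ be a nonnegative function of the path, let $c>-r(x)$, and set $\hat g(c)=\int_0^\infty e^{-ct}\,\bb E_xg(\gamma_t)\,dt$.
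\begin{itemize}
\item[(i)] $\bb E_xg(\gamma_T)\le(c+r(x))\,e^{cT}\,\hat g(c)$ for all $T$.
\item[(ii)] If $\varlimsup_T\frac1T\log\bb E_xg(\gamma_T)<c$, then $\hat g(c)<+\infty$.
\item[(iii)] If $a>0$ and $\bb P_x(g(\gamma_T)>aT)\le e^{-(r(x)+1)T}$ for all large $T$, then $\bb E_xe^{g(\gamma_T)/(2a)}\le e^{T/2}+1$ for all large $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Requiring that no jump occurs in $[0,t-T]$, we find
\begin{equation}\label{wait}
\bb E_xg(\gamma_t)\ge e^{-r(x)(t-T)}\,\bb E_xg(\gamma_T),\qquad t\ge T.
\end{equation}
Integration over $t\ge T$ gives (i). In (ii), \eqref{wait} shows that $\bb E_xg(\gamma_t)$ is bounded on bounded intervals, and the claim follows. In (iii), apply \eqref{wait} to the indicator of $\{g>at\}$. For large $T$ and all $t\ge T$ we get $\bb P_x(g(\gamma_T)>at)\le e^{-t}$. Hence $\bb E_xe^{g(\gamma_T)/(2a)}\le e^{T/2}+\frac12\int_T^\infty e^{-t/2}dt$.
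\end{proof}

Next we show that bounds for individual fields are automatically uniform.

\begin{lemma}\label{l:baire}
Let $k_n\colon V\to[1,+\infty)$ increase pointwise to $+\infty$, and let $0<\lambda'<\lambda$. Suppose that for each field with $\|F\|_\infty\le\lambda$ there is $n$ such that $Z_x(F,k_n)<+\infty$. Then there is $m$ such that
\[
\sup_{\|F\|_\infty\le\lambda'}Z_y(F,k_m)<+\infty\qquad\text{for all }y\in V.
\]
\end{lemma}

\begin{proof}
The set $\{\|F\|_\infty\le\lambda\}$ is compact and metrizable for pointwise convergence. It is covered by its subsets $\{Z_x(F,k_n)\le n\}$, which are closed by Fatou's lemma. By Baire's theorem one of them has an interior point. Hence there are $n$, a finite $A\subset E_{\rm u}$ and a field $F_0$ supported on $A$ such that
\[
Z_x(F_0+F\one_{A^c},k_n)\le n\qquad\text{whenever }\|F\|_\infty\le\lambda .
\]
Let $\theta=\lambda'/\lambda$. Given $\|F\|_\infty\le\lambda'$, write
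\[
F=\theta\big(F_0+\theta^{-1}F\one_{A^c}\big)+(1-\theta)G,\qquad G=\frac{F\one_A-\theta F_0}{1-\theta}.
\]
The function $H_G$ vanishes outside the endpoints of $A$ and is bounded uniformly in $F$. So there is $m\ge n$, independent of $F$, with $k_m\ge1+H_G$. Convexity and \eqref{ZH} give $Z_x(F,k_m)\le\theta n+1-\theta$. The bound at any other $y$ follows from \eqref{first}, used along a path from $x$ to $y$.
\end{proof}

\begin{lemma}\label{l:impl}
Condition $D$ implies $\lambda_*=+\infty$, and under $C(0)$ the converse holds. Condition $C(\sigma)$ implies $\lambda_*\ge\frac12\log(1+\sigma)$.
\end{lemma}

\begin{proof}
The first implication is immediate. Assume $C(0)$ and $\lambda_*=+\infty$, and let $F$ be bounded. Then $Z_x(2F,c)<+\infty$ for some $c$. By convexity and \eqref{Zv}, $Z_x(F,k)<+\infty$ for $k=(c+1-v)/2$. Since $k\le1$ outside a finite set, Lemma~\ref{l:res} gives Condition $D$.

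Under $C(\sigma)$, if $\|F\|_\infty\le\frac12\log(1+\sigma)$ then $H_{2F}\le\sigma r\le v+C$. Thus $Z_x(2F,1+v+C)\le1$ by \eqref{ZH}. Convexity and \eqref{Zv} give $Z_x(F,1+C/2)<+\infty$.
\end{proof}

\section{Currents and erased cycles}

Follow a path $\gamma$ step by step, and delete each cycle as soon as it is closed. This splits the steps of $\gamma$ into a self-avoiding path, its \emph{loop erasure}, and a list of \emph{erased cycles}. For $A\subset E_{\rm u}$, let $\ell_A(\gamma)$ be the number of steps along edges of $A$ that do not belong to an erased cycle of length two. We write $\ell=\ell_{E_{\rm u}}$. Cycles of length two carry no current, so
\begin{equation}\label{Nl}
\|N_T\|_A\le\ell_A(\gamma_T).
\end{equation}
No reverse inequality holds path by path, since longer cycles can cancel one another. There is one for exponential moments. Set
\[
\lambda_{\rm c}=\sup\Big\{\lambda\ge0:\ \varlimsup_{T\to\infty}\frac1T\log\bb E_xe^{\lambda\ell(\gamma_T)}<+\infty\Big\}.
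\]

\begin{theorem}\label{t:cycle}
We have $\log\cosh\lambda_*\le\lambda_{\rm c}\le\lambda_*$. In particular, $\lambda_*$ can be replaced by $\lambda_{\rm c}$ in Theorems~\ref{t:joint} and~\ref{t:current}.
\end{theorem}

The proof rests on the following inequality.

\begin{proposition}\label{p:cycle}
For all $c,\lambda>0$ and $A\subset E_{\rm u}$,
\begin{equation}\label{key}
\int_0^\infty e^{-ct}\,\bb E_x\big[(\cosh\lambda)^{\ell_A(\gamma_t)}\big]dt\le\sup\big\{Z_x(F,c):\ |F|\le\lambda\one_A\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Call $B$ the supremum, which we may assume finite. We use \eqref{paths} with $k=c$. By monotone convergence it suffices to prove that, for each finite $W\ni x$,
\begin{equation}\label{keyW}
\sum_\gamma(\cosh\lambda)^{\ell_A(\gamma)}\,p_0(\gamma)\,h(\gamma)\le B,
\end{equation}
where $\gamma$ runs over the paths from $x$ inside $W$. All paths and cycles below lie in $W$.

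\smallskip
\emph{Step 1: determinants.} Let $|F|\le\lambda\one_A$ and let $P_F$ be the matrix $(p_F(y,z))_{y,z\in W}$. By Lemma~\ref{l:res} and \eqref{paths}, the series $\sum_nP_F^n$ converges. Hence the nonnegative matrix $P_F$ and all its principal submatrices have spectral radius less than one. For $U\subset W$, let $\Delta_F(U)$ be the principal minor of $\mathrm{Id}-P_F$ indexed by $W\setminus U$, with $\Delta_F(W)=1$. The corresponding minor of $\mathrm{Id}-tP_F$ does not vanish for $t\in[0,1]$. Therefore
\[
\Delta_F(U)>0 .
\]

By the Leibniz formula, $\Delta_F(U)$ is the sum of $\prod_i(-p_F(\mc C_i))$ over all families of vertex-disjoint cycles $\mc C_i$ in $W\setminus U$. Let $y\in W\setminus U$. Separating the families which cover $y$, we get
\begin{equation}\label{rec}
\Delta_F(U\cup\{y\})=\Delta_F(U)+\sum_{\mc C\ni y,\ \mc C\cap U=\emptyset}p_F(\mc C)\,\Delta_F(U\cup\mc C).
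\end{equation}
Here and below, cycles and paths are identified with their vertex sets when needed. The same expansion of the cofactors, together with Cramer's rule, gives
\begin{equation}\label{cramer}
\sum_\eta p_F(\eta)\,\Delta_F(\eta)\,h(\eta)=\Delta_F(\emptyset)\,\big[(\mathrm{Id}-P_F)^{-1}h\big](x)\le B\,\Delta_F(\emptyset),
\end{equation}
where $\eta$ runs over the self-avoiding paths from $x$.

\smallskip
\emph{Step 2: random orientations.} Now let $F$ be random. It vanishes outside $A$, and on the edges of $A$ it takes the values $\pm\lambda$ independently with probability $1/2$. Denote by $\bar p(\cdot)$ and $\bar\Delta(\cdot)$ the expectations of $p_F(\cdot)$ and $\Delta_F(\cdot)$. Note that $\bar\Delta>0$.

A self-avoiding path, or a cycle of length at least three, uses each unordered edge at most once. Its weight $\bar p$ is therefore $p_0$ times one factor $\cosh\lambda$ for each step along $A$. On a cycle of length two the field cancels, and $\bar p=p_0$. Consequently, if $\gamma$ has loop erasure $\eta$ and erased cycles $\mc C_1,\dots,\mc C_m$, then
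\begin{equation}\label{factor}
(\cosh\lambda)^{\ell_A(\gamma)}\,p_0(\gamma)=\bar p(\eta)\prod_{i=1}^m\bar p(\mc C_i).
\end{equation}
In \eqref{rec} the factors $p_F(\mc C)$ and $\Delta_F(U\cup\mc C)$ depend on disjoint sets of edges, so they are independent. The same is true of $p_F(\eta)$ and $\Delta_F(\eta)$ in \eqref{cramer}. Taking expectations, we see that \eqref{rec} also holds for $\bar p$ and $\bar\Delta$, and that
\begin{equation}\label{cramer2}
\sum_\eta\bar p(\eta)\,\bar\Delta(\eta)\,h(\eta)\le B\,\bar\Delta(\emptyset).
\end{equation}

\smallskip
\emph{Step 3: summing over the erased cycles.} Let $S_n(\eta)$ be the sum of $\prod_i\bar p(\mc C_i)$ over the paths with at most $n$ steps whose loop erasure is $\eta$. Let $y$ be the last point of $\eta$, and let $\eta^-$ be $\eta$ without $y$. The last step of such a path either extends $\eta^-$ or closes a cycle $\mc C\ni y$ disjoint from $\eta^-$. In the second case, the loop erasure before that step is the path $\eta\mc C$ obtained by following $\eta$ and then all steps of $\mc C$ but the last. Thus
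\[
S_{n+1}(\eta)=S_n(\eta^-)+\sum_{\mc C\ni y,\ \mc C\cap\eta^-=\emptyset}\bar p(\mc C)\,S_n(\eta\mc C),
\]
where the convention $S_n(\emptyset)=1$ accounts for the path with no steps.

By the averaged form of \eqref{rec}, the positive function $\eta\mapsto\bar\Delta(\eta)/\bar\Delta(\emptyset)$ is a fixed point of this recursion. It is at least $1$ at $\eta=(x)$, so it dominates $S_0$. By induction, $S_n(\eta)\le\bar\Delta(\eta)/\bar\Delta(\emptyset)$ for all $n$. Together with \eqref{factor} and \eqref{cramer2}, this proves \eqref{keyW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cycle}]
By \eqref{Nl}, $\langle N_T,F\rangle\le\|F\|_\infty\,\ell(\gamma_T)$. Lemmas~\ref{l:wait}(ii) and~\ref{l:res} then give $\lambda_{\rm c}\le\lambda_*$. Conversely, let $0<\lambda<\lambda_*$. By Lemma~\ref{l:baire} with $k_n=n$, the right-hand side of \eqref{key} is finite for $A=E_{\rm u}$ and some $c$. Lemma~\ref{l:wait}(i) gives $\lambda_{\rm c}\ge\log\cosh\lambda$.
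\end{proof}

\section{Exponential tightness}

\begin{proposition}\label{p:tight}
\begin{itemize}
\item[(i)] Under $C(0)$, $\{\mu_T\}$ is exponentially tight in $\mc P(V)$.
\item[(ii)] If $\lambda_*>0$, $\{J_T\}$ is exponentially tight in the bounded weak* topology.
\item[(iii)] Under Condition $D$, $\{J_T\}$ is exponentially tight in the strong topology.
\end{itemize}
\end{proposition}

\begin{proof}
The sets $\{\mu:\langle\mu,v\rangle\le m\}$ are compact, so (i) follows from \eqref{Zv} and Chebyshev's inequality. If $\lambda_*>0$, Theorem~\ref{t:cycle} and \eqref{Nl} give
\begin{equation}\label{norm}
\lim_{m\to\infty}\varlimsup_{T\to\infty}\frac1T\log\bb P_x(\|J_T\|>m)=-\infty,
\end{equation}
which proves (ii).

Assume Condition $D$, so that \eqref{norm} holds. We claim that for each $\lambda>0$
\begin{equation}\label{far}
\lim_{n\to\infty}\sup\big\{Z_x(F,1):\ |F|\le\lambda\one_{A_n^c}\big\}=1 .
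\end{equation}
Apply Lemma~\ref{l:baire} with $k_n=1+n\one_{V_n}$. It provides $k=1+c\one_K$, with $K\ni x$ finite, such that $\sup_{\|F\|_\infty\le2\lambda}Z_y(F,k)<+\infty$ for each $y$.

Take any fields $F_n$ with $|F_n|\le\lambda\one_{A_n^c}$, and consider the finite measure $e^{-\int_0^tk(X_s)ds}\,dt\,d\bb P_y$. With respect to it, the functions $e^{\langle N_t,F_n\rangle}$ are bounded in $L^2$ and converge almost everywhere to $1$. So they converge in $L^1$. Denoting by $M_F$ the matrix $(c\,R_{F,k}(y,z))_{y,z\in K}$, we obtain
\[
M_{F_n}\to M_0,\qquad Z_y(F_n,k)\to Z_y(0,k)\quad(y\in K).
\]
Since $c\one_K\le\frac c{1+c}k$, the row sums of $M_0$ are at most $\frac c{1+c}<1$.

Now write $e^{-t}=e^{-\int_0^tk(X_s)ds}\,e^{c\int_0^t\one_K(X_s)ds}$ and expand the last exponential in time-ordered integrals. The Markov property gives
\[
Z_x(F,1)=\sum_{m\ge0}\,\sum_{y\in K}M_F^m(x,y)\,Z_y(F,k).
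\]
For $F=F_n$ with $n$ large, this series is dominated by a fixed convergent geometric series. Hence $Z_x(F_n,1)\to Z_x(0,1)=1$, and \eqref{far} follows.

Given $n$, use \eqref{far} with $\cosh\lambda=e^{n^2}$. By Proposition~\ref{p:cycle}, \eqref{Nl} and Lemma~\ref{l:wait}(i), there is a finite set $B_n\subset E_{\rm u}$ such that
\[
\bb E_xe^{n^2\|N_T\|_{B_n^c}}\le2(1+r(x))\,e^T\qquad\text{for all }T>0.
\]
The set
\[
\mc K_m=\big\{J:\ \|J\|\le m,\ \ \|J\|_{B_n^c}\le1/n\ \text{ for all }n\ge m\big\}
\]
is closed and bounded, and its elements have uniformly small tails. It is therefore strongly compact. Moreover,
\[
\bb P_x(J_T\notin\mc K_m)\le\bb P_x(\|J_T\|>m)+2(1+r(x))\sum_{n\ge m}e^{-(n-1)T}.
\]
With \eqref{norm}, this proves (iii).
\end{proof}

\section{Local bounds for the empirical measure and current}

In this section only (A1)--(A3) are assumed. We first approximate pairs of finite cost by finitely supported ones. Since $\langle\mu,r\rangle$ may be infinite, we truncate $\mu$ with cutoff functions of small energy. Their existence follows from non-explosion.

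\begin{lemma}\label{l:approx}
Let $(\mu,J)\in\mc P(V)\times L^1_{\rm a}$ with $\mc I(\mu,J)<+\infty$. There are finitely supported pairs $(\mu^n,J^n)\in\mc P(V)\times L^1_{\rm a}$ such that $\mu^n\to\mu$, $\|J^n-J\|\to0$ and $\mc I(\mu^n,J^n)\to\mc I(\mu,J)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\mc I(\mu,0)$ is finite.} Let $p\ge q$ with $p>0$, and put $t=\sqrt{q/p}$. The choice $e^s=(1+t)/2$ in \eqref{psi} gives
\[
\psi(j;p,q)\ge-|j|\log2+p(1-t)^2\frac{1+2t}{2(1+t)}\ge-|j|+\frac12\psi(0;p,q).
\]
The resulting bound is trivial if $p=q=0$, and it extends to $p<q$ because $\psi(j;p,q)=\psi(-j;q,p)$. Hence $\mc I(\mu,0)\le2\mc I(\mu,J)+2\|J\|$.

\smallskip
\emph{Step 2: reduction to finitely supported $J$.} By \cite[Lemma 4.1]{BFG}, a nonnegative summable function on $E$ with equal inflow and outflow at each vertex is a countable sum $\sum_{\mc C}\alpha_{\mc C}\one_{\mc C}$, where $\alpha_{\mc C}\ge0$ and $\one_{\mc C}$ is the indicator of the steps of the cycle $\mc C$. This applies to the positive part of $J$, which is supported on $E$ since the cost is finite. Antisymmetrizing the partial sums, we get finitely supported, divergence-free currents $J^n$ with $\|J^n-J\|\to0$ and with $J^n(y,z)$ between $0$ and $J(y,z)$.

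On this segment the convex, lower semicontinuous function $\psi(\cdot\,;p,q)$ is continuous and bounded by the sum of its values at the endpoints. By Step 1 and dominated convergence, $\mc I(\mu,J^n)\to\mc I(\mu,J)$. We may thus assume that $J$ has finite support.

\smallskip
\emph{Step 3: cutoff functions.} Orient each edge of $E_{\rm u}$ arbitrarily as $(y,z)$, and define on it
\[
a=\sqrt{\mu(y)r(y,z)},\qquad b=\sqrt{\mu(z)r(z,y)}.
\]
Step 1 says that $a-b\in L^2(E_{\rm u})$. With (A1), this implies that $a^2+b^2$ is summable over the edges incident to any given vertex.

Let $\tau_n$ be the exit time from $V_n$, and set $g_n(y)=1-\bb E_ye^{-\tau_n}$. Then $0\le g_n\le1$, $g_n=0$ outside $V_n$, and $-Lg_n=1-g_n$ on $V_n$. By (A2), $g_n\to1$ pointwise. Put $d_n=g_n(y)-g_n(z)$ and $\mc E_n=\sum_{E_{\rm u}}(a^2+b^2)d_n^2$, which is finite. Grouping the two orientations of each edge,
\[
\langle\mu,g_n(1-g_n)\rangle=-\langle\mu,g_nLg_n\rangle=\frac12\mc E_n+\sum_{E_{\rm u}}(a^2-b^2)\,\frac{g_n(y)+g_n(z)}2\,d_n .
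\]
Therefore
\begin{equation}\label{energy}
\frac12\mc E_n\le\langle\mu,1-g_n\rangle+\sum_{E_{\rm u}}|a-b|\,(a+b)|d_n| .
\end{equation}
The last sum is at most $\sqrt{2\mc I(\mu,0)\,\mc E_n}$, so $\mc E_n$ is bounded. The functions $(a+b)|d_n|$ are then bounded in $L^2(E_{\rm u})$. They tend to zero pointwise, hence weakly, and \eqref{energy} gives $\mc E_n\to0$.

\smallskip
\emph{Step 4: truncation of $\mu$.} Let $\chi_n=\min\{1,2g_n\}$. For large $n$ it equals $1$ at all endpoints of the support of $J$. Replacing $\mu$ by $\chi_n^2\mu$ then leaves unchanged the terms of \eqref{rate} with $J\ne0$. The other terms become the squares of
\[
\chi_n(y)a-\chi_n(z)b=\chi_n(z)(a-b)+a\,[\chi_n(y)-\chi_n(z)].
\]
Since $|\chi_n(y)-\chi_n(z)|\le2|d_n|$, this function converges to $a-b$ in $L^2(E_{\rm u})$. Thus $\mc I(\chi_n^2\mu,J)\to\mc I(\mu,J)$. To conclude, divide the pair $(\chi_n^2\mu,J)$ by $\langle\mu,\chi_n^2\rangle$, which tends to $1$, and use homogeneity.
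\end{proof}

\begin{proposition}\label{p:local}
\begin{itemize}
\item[(i)] Let $(\mu,J)\in\mc P(V)\times L^1_{\rm a}$ and $M<\mc I(\mu,J)$. With the pointwise topology on $L^1_{\rm a}$, there is an open set $O\ni(\mu,J)$ such that
\[
\varlimsup_{T\to\infty}\frac1T\log\bb P_x\big((\mu_T,J_T)\in O\big)\le-M.
\]
If $\div J\ne0$, one can take $O$ of the form $\mc P(V)\times O'$.
\item[(ii)] With the strong topology on $L^1_{\rm a}$, each open set $O\subset\mc P(V)\times L^1_{\rm a}$ satisfies
\[
\varliminf_{T\to\infty}\frac1T\log\bb P_x\big((\mu_T,J_T)\in O\big)\ge-\inf_O\mc I .
\]
\end{itemize}
Consequently, for each of the three topologies, $\mc I$ is lower semicontinuous on $\mc P(V)\times L^1_{\rm a}$, the upper bound holds on compact sets, and the lower bound holds on open sets.
\end{proposition}

\begin{proof}
(i) Suppose $\div J=0$. By \eqref{psi} there is a finitely supported field $F$ with $\langle J,F\rangle-\langle\mu,H_F\rangle>M$. This inequality defines an open set $O$, whose probability is at most $e^{-MT}$ by \eqref{mart}.

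Suppose $\div J\ne0$. Since $J$ is summable, $\sum_y\div J(y)=0$. So $\div J(y)<-2\delta$ for some $y\in V$ and $\delta>0$. Choose $s>0$ with $s\delta\ge M+1$. Then choose a finite $K\subset V$ so large that
\[
J\in O':=\Big\{J':\sum_{z\in K}J'(y,z)<-2\delta\Big\},\qquad(e^s-1)\sum_{z\notin K}r(y,z)\le1 .
\]
Recall that $\div N_T(y)\ge-1$. If $T\ge1/\delta$ and $J_T\in O'$, the chain therefore makes at least $\delta T$ jumps from $y$ to $K^c$. By \eqref{mart} with $G=s\one_{\{y\}\times K^c}$, this has probability at most $e^{-s\delta T+T}\le e^{-MT}$.

\smallskip
(ii) By Lemma~\ref{l:approx} it suffices to prove the lower bound $-\mc I(\mu,J)$ for a finitely supported pair $(\mu,J)\in O$ of finite cost. We use the usual change of measure, as in \cite{BFG}. For a finitely supported flow $Q\colon E\to[0,+\infty)$ write
\[
J_Q(y,z)=Q(y,z)-Q(z,y),\qquad I(\mu,Q)=\sum_{(y,z)\in E}\Phi\big(Q(y,z),\mu(y)r(y,z)\big).
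\]
The minimizers in \eqref{psi} define such a flow, with $J_Q=J$ and $I(\mu,Q)=\mc I(\mu,J)$. If $Q(y,z)>0$ then $\mu(y)>0$. Since $\div J_Q=0$, some flow leaves $z$, so also $\mu(z)>0$.

Take a nontrivial closed path through $x$ and all points of the support of $\mu$. Let $K$ be its vertex set, let $\mu'$ be uniform on $K$, and let $Q'$ count its steps. Set $(\mu_\epsilon,Q_\epsilon)=(1-\epsilon)(\mu,Q)+\epsilon(\mu',Q')$. For small $\epsilon>0$ we have $(\mu_\epsilon,J_{Q_\epsilon})\in O$, and by convexity $\varlimsup_{\epsilon\to0}I(\mu_\epsilon,Q_\epsilon)\le I(\mu,Q)$.

The chain on $K$ with rates $\tilde r(y,z)=Q_\epsilon(y,z)/\mu_\epsilon(y)$ is irreducible with invariant law $\mu_\epsilon$. On $[0,T]$ its law $\tilde{\bb P}_x$ is absolutely continuous with respect to $\bb P_x$, and $\tilde{\bb P}_x$-a.s.
\[
\log\frac{d\tilde{\bb P}_x}{d\bb P_x}=\sum_{t\le T:\,X_{t^-}\ne X_t}\log\frac{\tilde r(X_{t^-},X_t)}{r(X_{t^-},X_t)}-\int_0^T\big[\tilde r(X_t)-r(X_t)\big]dt .
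\]
By the ergodic theorem under $\tilde{\bb P}_x$, this quantity divided by $T$ tends to $I(\mu_\epsilon,Q_\epsilon)$, and $(\mu_T,J_T)\to(\mu_\epsilon,J_{Q_\epsilon})$. Hence the lower limit in (ii) is at least $-I(\mu_\epsilon,Q_\epsilon)$. It remains to let $\epsilon\to0$.

\smallskip
Finally, (ii) shows that $\mc I\ge M$ on the set $O$ of (i), which is lower semicontinuity. The bound on compact sets follows from (i) by a finite covering.
\end{proof}

\section{Necessity of the conditions and proof of Theorem~\ref{t:joint}}\label{s:nec}

\begin{proposition}\label{p:nec}
Suppose that $\{J_T\}$ or $\{(\mu_T,J_T)\}$ satisfies an LDP.
\begin{itemize}
\item[(a)] If $L^1_{\rm a}$ has the bounded weak* topology, then $\lambda_*>0$.
\item[(b)] If $L^1_{\rm a}$ has the strong topology, then Condition $D$ holds.
\item[(c)] If the LDP is for the pair, in either topology, then $C(0)$ holds.
\end{itemize}
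\end{proposition}

\begin{proof}
By Proposition~\ref{p:local}(i) and the assumed lower bound, the rate function is infinite wherever $\div J\ne0$. By the assumed upper bound, a closed set consisting of such points has superexponentially small probability.

\smallskip
\emph{Step 1: tail estimates.} In cases (a), (b) and (c) set, respectively,
\[
Y_T^n=\frac{\|J_T\|}n,\qquad Y_T^n=\|J_T\|_{A_n^c},\qquad Y_T^n=\mu_T(V_n^c).
\]
These variables are nonincreasing in $n$. We claim that for each $\epsilon>0$
\begin{equation}\label{tails}
\lim_{n\to\infty}\varlimsup_{T\to\infty}\frac1T\log\bb P_x(Y_T^n>\epsilon)=-\infty .
\end{equation}
Otherwise there are $\epsilon,M>0$ and $T_n\to\infty$ with $\bb P_x(Y^n_{T_n}>\epsilon)\ge e^{-MT_n}$.

Let $\rho>0$ be the $\bb P_x$-probability of exactly one jump in $[0,1]$. If $\{X_{T_n}\ne x\}$ carries at least half of the probability of $\{Y^n_{T_n}>\epsilon\}$, put $t_n=T_n$. If not, put $t_n=T_n+1$, and require $X_{T_n}=x$ and exactly one jump in $[T_n,t_n]$. During this extra interval $TY_T^n$ decreases by at most one. In both cases, for large $n$, the event
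\[
\Omega_n=\{Y^n_{t_n}\ge\epsilon/2,\ X_{t_n}\ne x\}
\]
has probability at least $\frac\rho2e^{-MT_n}$. Choose a finite set $\Gamma_n$ of values taken by $J_{t_n}$ on $\Omega_n$ such that
\[
\bb P_x\big(\Omega_n\cap\{J_{t_n}\in\Gamma_n\}\big)\ge\frac\rho4e^{-MT_n}.
\]
All elements of $\Gamma_n$ have nonzero divergence.

In case (a), $\bigcup_n\Gamma_n$ meets each ball in a finite set, so it is closed in the bounded weak* topology. In case (b), each ball of radius $\epsilon/4$ meets only finitely many $\Gamma_n$, so the union is strongly closed. If the LDP is for the pair, we take the product of this union with $\mc P(V)$. In case (c), the set
\[
\bigcup_n\{\mu:\mu(V_n^c)\ge\epsilon/2\}\times\Gamma_n
\]
is a locally finite union of closed sets, and so it is closed. In each case we have a closed set on which $\div J\ne0$ and whose probability at time $t_n$ is at least $\frac\rho4e^{-MT_n}$. This contradiction proves \eqref{tails}.

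\smallskip
\emph{Step 2: proof of (a) and (b).} In case (a), \eqref{tails} shows that Lemma~\ref{l:wait}(iii) applies to $g(\gamma_T)=\|N_T\|$ for some $a>0$. By Lemma~\ref{l:wait}(ii), $Z_x(F,1)<+\infty$ whenever $\|F\|_\infty\le1/(2a)$. Hence $\lambda_*>0$.

In case (b), let $\|F\|_\infty\le\lambda$ with $\lambda>0$. By \eqref{tails} there is a finite $A$ such that Lemma~\ref{l:wait}(iii) applies to $g(\gamma_T)=\|N_T\|_{A^c}$ with $a=1/(4\lambda)$. Thus $Z_x(2F\one_{A^c},1)<+\infty$. Let $K$ be the set of endpoints of $A$. By \eqref{ZH}, $Z_x(2F\one_A,1+c\one_K)\le1$ for large $c$. Convexity gives $Z_x(F,1+c\one_K)<+\infty$, and Condition $D$ follows from Lemma~\ref{l:res}.

\smallskip
\emph{Step 3: proof of (c).} Let $M>0$ and use \eqref{tails} with $\epsilon=1/(2M)$. For large $n$ we get
\[
\varlimsup_{T\to\infty}\frac1T\log\bb E_xe^{MT\mu_T(V_n^c)}\le\frac12 .
\]
So $Z_x(0,1-M\one_{V_n^c})$ is finite for large $n$, and it tends to $1$ by dominated convergence. We can therefore choose finite sets $K_n\uparrow V$ with $Z_x(0,1-2^n\one_{K_n^c})\le2$.

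The function $w=\sum_{n\ge1}\one_{K_n^c}$ is finite and has finite sublevel sets. Jensen's inequality with weights $2^{-n}$ gives $Z_x(0,1-w)\le2$. By Lemma~\ref{l:res}, $u(y)=Z_y(0,1-w)\ge1$ is finite and satisfies $-Lu/u\ge w-1$. This is $C(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:joint}]
The conditions are necessary by Proposition~\ref{p:nec} and Lemma~\ref{l:impl}. Conversely, by Lemma~\ref{l:impl} and Proposition~\ref{p:tight}, they imply exponential tightness of the pair in the relevant topology. Proposition~\ref{p:local} then gives the LDP with the good rate function $\mc I$.
\end{proof}

\section{Large deviations for the empirical current alone}\label{s:alone}

For a finitely supported field $F$ define
\[
\Lambda(F)=\sup\big\{\langle J,F\rangle-\mc I(\mu,J):\ \mu\in\mc M,\ J\in L^1_{\rm a}\big\}.
\]
The function $\inf_{\mu\in\mc M}\mc I(\mu,\cdot)$ is convex, nonnegative and finite at $0$. The dual of $L^1_{\rm a}$ for the pointwise topology consists of the finitely supported fields. The Fenchel--Moreau theorem therefore gives
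\begin{equation}\label{dual}
\widehat{\mc I}(J)=\sup_F\big\{\langle J,F\rangle-\Lambda(F)\big\}.
\end{equation}

\begin{lemma}\label{l:scgf}
For each finitely supported field $F$,
\[
\varlimsup_{T\to\infty}\frac1T\log\bb E_xe^{\langle N_T,F\rangle}\le\Lambda(F).
\]
\end{lemma}

\begin{proof}
Fix $c>\Lambda(F)$ with $c\ne0$. Since $\mc I(\delta_y,0)=r(y)$, we have $r+c>0$ on $V$. By Lemma~\ref{l:wait}(i) it suffices to prove that $Z_x(F,c)<+\infty$.

Let $W\subset V$ be a finite set inducing a strongly connected subgraph. Let $\alpha$ be the Perron eigenvalue of the matrix $\big(r(y,z)e^{F(y,z)}-r(y)\delta_{y,z}\big)_{y,z\in W}$. Let $l$ and $f$ be positive left and right eigenvectors with $\sum_Wlf=1$. On $W$ set
\[
\mu(y)=l(y)f(y),\qquad Q(y,z)=l(y)r(y,z)e^{F(y,z)}f(z).
\]
The inflow and the outflow of $Q$ at $y$ both equal $(\alpha+r(y))\mu(y)$. Hence
\[
\mc I(\mu,J_Q)\le I(\mu,Q)=\langle J_Q,F\rangle-\alpha,
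\]
and so $\alpha\le\Lambda(F)$.

For $y\in W$, the trajectories that stay in $W$ contribute at most $e^{\alpha t}$ to $\bb E_y[e^{\langle N_t,F\rangle};X_t=y]$. Letting $W\uparrow V$, we bound this expectation by $e^{\Lambda(F)t}$. Thus $R(y,y)<+\infty$, where $R=R_{F,c}$. By the Markov property,
\[
R(y,z)\,\bb E_z\big[e^{\langle N_1,F\rangle-c};X_1=y\big]\le R(y,y),
\]
so all entries of $R$ are finite.

Let $K\ni x$ be a finite set containing the endpoints of the support of $F$, and let $\tau$ be its hitting time. Splitting the paths in \eqref{paths} at their last visit to $K$, we find
\[
Z_x(F,c)=\sum_{y\in K}R(x,y)\Big\{1+\sum_{z\notin K}r(y,z)\,\bb E_z\int_0^\tau e^{-ct}dt\Big\}.
\]
This is finite if $c>0$. If $c<0$, then $\Lambda(F)<0$. So the zero measure is not in $\mc M$, the chain is recurrent, and $\tau<+\infty$ a.s. The paths made of one excursion from $K$ give, with $h=1/(r+c)$,
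\[
h(y)\sum_{z\notin K}r(y,z)\,\bb E_z\big[e^{-c\tau}h(X_\tau)\big]\le\sum_{y'\in K}R(y,y')<+\infty .
\]
Since $\int_0^\tau e^{-ct}dt\le e^{-c\tau}/|c|$ and $\min_Kh>0$, again $Z_x(F,c)<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:current}]
Necessity is contained in Proposition~\ref{p:nec}. For sufficiency we first work in the pointwise topology. The upper bound on compact sets with rate $\widehat{\mc I}$ follows from \eqref{dual}, Lemma~\ref{l:scgf} and Chebyshev's inequality.

A function and its lower semicontinuous envelope have the same infimum on each open set. For the lower bound it is thus enough to show that
\begin{equation}\label{lowJ}
\varliminf_{T\to\infty}\frac1T\log\bb P_x\big(\|J_T-J\|_A<2\delta\big)\ge-\mc I(\mu,J)
\end{equation}
for all finite $A$, all $\delta>0$ and all $(\mu,J)\in\mc M\times L^1_{\rm a}$ of finite cost. Let $\theta=\mu(V)$. If $\theta=1$, this follows from Proposition~\ref{p:local}(ii). If $\theta<1$, the chain is transient, and we have
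\[
\varliminf_{T\to\infty}\frac1T\log\bb P_x\big(\|T^{-1}N_{\theta T}-J\|_A<\delta\big)\ge-\mc I(\mu,J).
\]
For $\theta>0$ this is Proposition~\ref{p:local}(ii) at the point $(\mu/\theta,J/\theta)$, combined with homogeneity. For $\theta=0$ it is trivial, since then $J=0$. By transience, the expected total number of jumps along $A$ is bounded uniformly in the starting point. Hence, for large $T$ and given the trajectory up to time $\theta T$, with probability at least $1/2$ there are fewer than $\delta T$ such jumps afterwards. This proves \eqref{lowJ}.

By Proposition~\ref{p:tight}, $\{J_T\}$ is exponentially tight in the topology of the statement. It is then exponentially tight in the pointwise topology, where the full LDP follows. An LDP passes from a Hausdorff topology to any finer one in which the family is exponentially tight \cite[Corollary 4.2.6]{DZ}. This completes the proof.
\end{proof}

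\section{Gallavotti--Cohen symmetry}

Under (A1)--(A3) and $C(0)$ the chain has a unique invariant probability $\pi$ \cite[Proposition 4.1]{BFG2}. When $E=E_{\rm s}$, the Gallavotti--Cohen functional is
\[
W_T=\langle J_T,w_\pi\rangle,\qquad w_\pi(y,z)=\log\frac{\pi(y)r(y,z)}{\pi(z)r(z,y)}.
\]
Theorems 7.1 and 8.1 of \cite{BFG2} extend as follows.

\begin{corollary}\label{c:GC}
Assume $C(0)$, $E=E_{\rm s}$, and that $w_\pi$ is bounded. Then
\[
\mc I(\mu,-J)=\mc I(\mu,J)+\langle J,w_\pi\rangle\qquad\text{on }\mc P(V)\times L^1_{\rm a}.
\]
Suppose in addition that either $\lambda_*=+\infty$, or $\lambda_*>0$ and $w_\pi$ vanishes at infinity. Then $\{W_T\}$ satisfies an LDP with the good and convex rate function $\imath(s)=\inf\{\mc I(\mu,J):\mu\in\mc P(V),\ \langle J,w_\pi\rangle=s\}$, and $\imath(-s)=\imath(s)+s$.
\end{corollary}

\begin{proof}
For $p,q>0$, the substitution $s\mapsto\log(q/p)-s$ in \eqref{psi} gives $\psi(-j;p,q)=\psi(j;p,q)+j\log(p/q)$. Let $(\mu,J)$ be finitely supported and of finite cost. Then $\mu>0$ at both endpoints of each edge with $J\ne0$. On these edges $\log(p/q)$ differs from $w_\pi$ by the gradient of $\log(\pi/\mu)$, whose pairing with $J$ vanishes. This proves the identity for such pairs.

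For any pair of finite cost, Lemma~\ref{l:approx} and lower semicontinuity give $\mc I(\mu,-J)\le\mc I(\mu,J)+\langle J,w_\pi\rangle$. Exchanging $J$ and $-J$ gives equality in all cases. The remaining claims follow from Theorem~\ref{t:joint} by contraction.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Chains on trees}

\begin{proposition}
Suppose that $(V,E_{\rm u})$ is a tree, with graph distance $d$, and that $C(0)$ holds. Then
\[
\lambda_*=\sup\Big\{\lambda\ge0:\ \sum_y\pi(y)e^{\lambda d(x,y)}<+\infty\Big\}.
\]
\end{proposition}

\begin{proof}
On a tree $\ell(\gamma_T)=d(x,X_T)$. Since $\bb P_x(X_T=y)\le\pi(y)/\pi(x)$, the supremum is at most $\lambda_{\rm c}\le\lambda_*$.

Conversely, let $0<\lambda<\lambda'<\lambda_*$, $\theta=\lambda/\lambda'$ and $F(y,z)=d(x,z)-d(x,y)$. Choose $c$ with $Z_x(\lambda'F,c)<+\infty$. The function $\theta c+(1-\theta)(1-v)$ is at most $k:=c'\one_K$ for some $c'>0$ and some finite nonempty $K$. By convexity, \eqref{Zv} and Lemma~\ref{l:res}, $Z_z(\lambda F,k)<+\infty$ for all $z$. The stationary chain indexed by $\bb R$ spends an infinite time in $K$ before time $0$. Hence $\int_0^\infty k(X_{-t})e^{-\int_{-t}^0k(X_s)ds}dt=1$ a.s. Multiplying by $e^{\lambda d(x,X_0)}$ and taking expectations,
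\[
\sum_y\pi(y)e^{\lambda d(x,y)}=c'\sum_{z\in K}\pi(z)e^{\lambda d(x,z)}Z_z(\lambda F,k)<+\infty.\qedhere
\]
\end{proof}

Consider for instance the birth and death chain with $r(n,n+1)=n+1$ and $r(n,n-1)=2n$. The function $u(n)=(3/2)^n$ gives $v(n)=n/6-1/2$, so $C(1/18)$ holds. Here $\pi(n)=2^{-n-1}$, and thus $\lambda_*=\log2$. No LDP for the current holds in the strong topology. Yet $\mc I$ is good for that topology, because it is good for the bounded weak* one and is finite only when $J=0$. Goodness of $\mc I$ is therefore not a sufficient condition.

\subsection{Chains with short cycles}
We next describe a class of chains for which the hypothesis of \cite{BFG2} is sharp. It contains the nearest neighbor walks on $\bb Z^d$, $d\ge2$, whose jump probabilities are bounded below.

\begin{proposition}
Let $V$ be infinite. Suppose there are $\epsilon>0$ and $m$ such that each state lies on a cycle of length between $3$ and $m$ whose steps $(y,z)$ satisfy $r(y,z)\ge\epsilon r(y)$. Then the joint LDP holds in the bounded weak* topology if and only if $C(\sigma)$ holds for some $\sigma>0$. It does not hold in the strong topology.
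\end{proposition}

\begin{proof}
By Theorem~\ref{t:joint} and Lemma~\ref{l:impl}, it suffices to assume $C(0)$ and $\lambda_*>0$, and to prove $C(\sigma)$ for some $\sigma>0$ and $\lambda_*<+\infty$. Note that $r\ge v$ has finite sublevel sets.

While a path runs twice around a cycle of length at least three, some cycle of length at least three is erased. Otherwise the net number of crossings of the loop erasure would increase by $2$ on each edge of the cycle. The new loop erasure would then contain the whole cycle, which is impossible. Divide the jumps into blocks of $2m$. Given the past, each block starts with such a double turn with probability at least $\epsilon^{2m}$. By a binomial estimate there are $\delta,C>0$ such that, with probability at least $1-Ce^{-\delta n}$, at least $\delta n$ cycles of length at least three are erased during the first $n$ jumps.

Let $\zeta$ be an independent exponential time of rate $c$, and let $\nu$ be the number of jumps before $\zeta$. Then
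\[
\bb P_x(\nu\ge n)\le Ce^{-\delta n}+\bb P_x\big(\ell(\gamma_\zeta)\ge\delta n\big).
\]
For large $c$ this decays exponentially, by Theorem~\ref{t:cycle} and Lemma~\ref{l:wait}(ii). So for some $s>1$ the function $u(y)=\sum_{n\ge0}s^n\bb P_y(\nu\ge n)\ge1$ is finite at $x$. It satisfies
\[
u(y)=1+\frac s{r(y)+c}\sum_zr(y,z)u(z).
\]
Hence it is finite everywhere and $-Lu/u\ge(1-1/s)r-c/s$. This gives $C(1-1/s)$.

Now let $\lambda=\log(2/\epsilon)$ and suppose that $\lambda_*>\lambda$. By Lemma~\ref{l:baire} there is $c$ with $Z_y(F,c)<+\infty$ for all $y$ and all $\|F\|_\infty\le\lambda$. From each state $y$ there are at most $1/\epsilon$ steps with $r(y,z)\ge\epsilon r(y)$. So only finitely many of the cycles in the statement meet the finite set $\{r<c\}$. Take one which does not, and let $F=\lambda$ along it. Then $p_F\ge1$ on each of its steps, and by \eqref{paths} $Z_y(F,c)=+\infty$ at its points. This is a contradiction.
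\end{proof}

\subsection{Confined random walks with an internal state}\label{ss:int}
Let $S$ be a finite connected simple graph and let $V=\bb Z^d\times S$. For neighbors $y\sim z$ in $\bb Z^d$ and $s\sim s'$ in $S$ the rates are
\[
r\big((y,s),(z,s)\big)=e^{-\frac12[U(z)-U(y)]+\frac12f_s(y,z)},\qquad r\big((y,s),(y,s')\big)=\omega(y).
\]
Here $U\ge0$ satisfies $\sum_ye^{-U(y)}<+\infty$, the force satisfies $|f_s(y,z)|\le b$ for a constant $b$, and $\omega>0$ is arbitrary. When $S$ is a single point, this is the model of \cite[Section 10.5]{BFG2}. Set
\[
r_0(y)=\sum_{z\sim y}e^{-\frac12[U(z)-U(y)]},\qquad\beta=\varlimsup_{|y|\to\infty}\frac{\omega(y)}{r_0(y)}.
\]

\begin{proposition}
The chain satisfies (A1)--(A3), and $C(0)$ holds if and only if $r_0(y)\to+\infty$ as $|y|\to\infty$. Assume that this is the case.
\begin{itemize}
\item[(i)] If $S$ is a tree, the joint LDP holds in the strong topology for every $\omega$.
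\item[(ii)] If $S$ is not a tree, the joint LDP holds in the bounded weak* topology if and only if $\beta<+\infty$, and in the strong topology if and only if $\beta=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $u=e^{U/2}$ and $\|F\|_\infty\le\lambda$ we have
\begin{equation}\label{drift}
\frac{L_Fu}u\le2d\,e^{b/2+\lambda}-e^{-b/2}r_0+|S|(e^\lambda-1)\,\omega .
\end{equation}
Take $\lambda=0$. Since $u$ has finite sublevel sets, \eqref{drift} excludes explosion by the usual Lyapunov criterion. It also gives $C(0)$ when $r_0\to+\infty$. Conversely, let $u$ be any function as in $C(0)$, and let $s$ minimize $u(y,\cdot)$. Then $v(y,s)\le e^{b/2}r_0(y)$, so $r_0\to+\infty$.

We use below that $F$ is admissible if $L_Fu/u$ is bounded above for some $u$ which is bounded away from zero.

(i) Let $\|F\|_\infty\le\lambda$. As $S$ is a tree, there is $\phi\colon V\to\bb R$ with $|\phi|\le\lambda|S|$ and $\phi(y,s')-\phi(y,s)=-F((y,s),(y,s'))$ for $s\sim s'$. For $u=e^{U/2+\phi}$ the internal jumps do not contribute to $L_Fu$, and $L_Fu/u\le2d\,e^{b/2+\lambda(1+2|S|)}$. Thus $\lambda_*=+\infty$.

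(ii) By \eqref{drift}, $\lambda_*\ge\lambda$ whenever $|S|(e^\lambda-1)\beta<e^{-b/2}$. This proves sufficiency in both cases.

For necessity let $0<\lambda<\lambda_*$. Fix a cycle of length at least three in $S$. Let $F$ equal $\lambda$ along its copy in each $\{y\}\times S$ and vanish on the other edges. Take $u$ and $c$ as in \eqref{adm}. Fix $y$, and put
\[
\theta(s,s')=F\big((y,s),(y,s')\big)+\log\frac{u(y,s')}{u(y,s)}.
\]
Summing $L_Fu/u\le c$ over $s\in S$ gives
\[
2\omega(y)\sum_{\{s,s'\}:\,s\sim s'}\big(\cosh\theta(s,s')-1\big)\le|S|\big(c+e^{b/2}r_0(y)\big).
\]
The average of $\theta$ along the cycle is $\lambda$, so $\theta\ge\lambda$ on one of its steps. Therefore $2(\cosh\lambda-1)\beta\le|S|e^{b/2}$. Hence $\lambda_*>0$ implies $\beta<+\infty$, and $\lambda_*=+\infty$ implies $\beta=0$.
\end{proof}

When $S$ is a point, the joint LDP in the strong topology is thus equivalent to $r_0\to+\infty$. The conditions on the radial and transversal variation of $U$ in \cite[Lemma 10.4]{BFG2} are not needed. When $S$ is a triangle, $r_0\to+\infty$ and $\omega=r_0^2$, Condition $C(0)$ holds but the LDP fails in both topologies.

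Finally, let $S$ consist of two points, and take $r_0\to+\infty$, $f=0$ and $\omega=e^U$. The chain is reversible with $\pi(y,s)$ proportional to $e^{-U(y)}$, and $\langle\pi,r\rangle=+\infty$. The stationary flow is not summable. Condition $C(\sigma)$ fails for every $\sigma>0$, since it would imply $\langle\pi,r\rangle<+\infty$ \cite[Lemma 3.9]{BFG}. The joint LDP for the empirical measure and current nevertheless holds in the strong topology, and $\mc I(\pi,0)=0$.

\begin{thebibliography}{99}

\bibitem{AN} A.~de Acosta, P.~Ney. \emph{Large deviation lower bounds for arbitrary additive functionals of a Markov chain.} Ann. Probab. 26 (1998), 1660--1682.

\bibitem{BFG} L.~Bertini, A.~Faggionato, D.~Gabrielli. \emph{Large deviations of the empirical flow for continuous time Markov chains.} Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015), 867--900.

\bibitem{BFG2} L.~Bertini, A.~Faggionato, D.~Gabrielli. \emph{Flows, currents, and cycles for Markov chains: large deviation asymptotics.} Stochastic Process. Appl. 125 (2015), 2786--2819. Numbering refers to arXiv:1408.5477.

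\bibitem{DZ} A.~Dembo, O.~Zeitouni. \emph{Large deviations techniques and applications.} Second edition, Springer, 1998.

\bibitem{DV} M.~D.~Donsker, S.~R.~S.~Varadhan. \emph{Asymptotic evaluation of certain Markov process expectations for large time.} III, Comm. Pure Appl. Math. 29 (1976), 389--461; IV, ibid. 36 (1983), 183--212.

\bibitem{GG} C.~D.~Godsil, I.~Gutman. \emph{On the matching polynomial of a graph.} In: Algebraic methods in graph theory (Szeged, 1978), North-Holland, 1981, 241--249.

\bibitem{H} T.~Helmuth. \emph{Loop-weighted walk.} arXiv:1410.3119.

\bibitem{JJW} C.~Jia, D.-Q.~Jiang, B.~Wu. \emph{Large deviations for the empirical measure and empirical flow of Markov renewal processes with a countable state space.} arXiv:2210.14454.

\bibitem{JWJ} Y.~Jiang, B.~Wu, C.~Jia. \emph{Large deviations and fluctuation theorems for cycle currents defined in the loop-erased and spanning tree manners: a comparative study.} arXiv:2204.01948.

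\bibitem{dF} A.~de La Fortelle. \emph{Large deviation principle for Markov chains in continuous time.} Probl. Inf. Transm. 37 (2001), 120--139.

\bibitem{NN} P.~Ney, E.~Nummelin. \emph{Markov additive processes II. Large deviations.} Ann. Probab. 15 (1987), 593--609.

\bibitem{Vi} G.~X.~Viennot. \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas.} Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\bibitem{W} L.~Wu. \emph{Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems.} Stochastic Process. Appl. 91 (2001), 205--238.

\end{thebibliography}

\end{document}
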